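\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\isom}{\cong}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dgm}{Dgm}
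\DeclareMathOperator{\spn}{span}

\title{The isometry theorem without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Persistence module, barcode, interleaving distance, bottleneck distance, Mittag-Leffler condition, coarse embedding}

\begin{document}

\begin{abstract}
We assign a barcode to every $(\R,\leq)$-indexed diagram of vector spaces, with no restriction on dimensions or ranks. We show that the bottleneck distance between two such barcodes is the supremum of the interleaving distances between the truncations of the diagrams to half-lines. It equals the interleaving distance itself whenever one of the diagrams is \emph{admissible}, a condition satisfied by every diagram that is bounded below and by every q-tame diagram. The equality fails within finite distance of every diagram that is not admissible. Finally, we prove that no definition of barcode can give an isometry theorem for all diagrams: the degree-zero persistence modules of piecewise linear functions on the real line admit no coarse or uniform embedding into barcodes.
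\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The isometry theorem says that the interleaving distance $d$ between two persistence modules equals the bottleneck distance $d_B$ between their barcodes. It turns an algebraic comparison into a matching problem, and it underlies the stability theory of persistent homology. The known versions assume that the modules satisfy a finiteness condition, or that they are given as direct sums of intervals. In this paper we determine what happens when both assumptions are dropped.

\subsection{Motivation}

Bubenik and Scott~\cite[Theorem 4.16]{bs} prove the isometry theorem for finite direct sums of interval modules. They end their paper by asking for a categorical definition of the bottleneck distance for arbitrary $(\R,\leq)$-indexed diagrams of vector spaces, together with a corresponding isometry theorem~\cite[Section 8]{bs}.

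Diagrams with structure maps of infinite rank occur naturally. They arise from Vietoris--Rips complexes of metric spaces that are not totally bounded, and from sublevel sets of functions on non-compact spaces. The interleaving distance is defined and stable in these situations. We would like to know how much of it a barcode can record.

\subsection{Prior work}

Stability of persistence diagrams is due to Cohen-Steiner, Edelsbrunner and Harer~\cite{ceh}. Chazal, Cohen-Steiner, Glisse, Guibas and Oudot~\cite{ccggo} introduce interleavings and prove $d_B\leq d$, defining persistence diagrams as limits of discretizations. Lesnick~\cite{lesnick} proves the isometry theorem for diagrams of finite-dimensional vector spaces, which are direct sums of intervals by a theorem of Crawley-Boevey~\cite{cb}. Bauer and Lesnick~\cite{bl1,bl2} sharpen this result and give it a categorical form.

Two further extensions are known. Chazal, de Silva, Glisse and Oudot~\cite{csgo} prove the isometry theorem for \emph{q-tame} diagrams, those for which $F(s\leq t)$ has finite rank whenever $s<t$. For other diagrams they prove a stability theorem on the region where the persistence diagrams are locally finite. Chazal, Crawley-Boevey and de Silva~\cite{ccs} show that a q-tame diagram is at distance zero from a direct sum of intervals. In another direction, Bjerkevik~\cite{bjerkevik} proves the isometry theorem for arbitrary direct sums of intervals.

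For diagrams indexed by the integers, Webb~\cite{webb} shows that those that are bounded below are direct sums of intervals, and gives an unbounded example that is not. See also~\cite{gs}.

\subsection{Our contributions}

After some preparation in Section~\ref{sec:matchings}, we construct in Section~\ref{sec:barcode} a barcode $\B(F)$ for every diagram $F$ of vector spaces. It is well defined up to bottleneck distance zero. Let $\tau_cF$ be the diagram that agrees with $F$ on $[c,\infty)$ and vanishes elsewhere. We prove that for \emph{all} $F$ and $G$,
\begin{equation}\label{eq:main}
 d_B(\B(F),\B(G))=\sup_{c\in\R}d(\tau_cF,\tau_cG)\leq d(F,G)
\end{equation}
(Theorem~\ref{thm:local}). The middle term makes sense for diagrams in any category with an initial object, so it provides a categorical definition of the bottleneck distance.

We then show that equality holds throughout \eqref{eq:main} if $F$ is \emph{admissible} (Definition~\ref{def:admissible}) and $G$ is arbitrary. Moreover, an admissible diagram is at distance zero from a direct sum of intervals (Theorem~\ref{thm:isometry}). All q-tame diagrams are admissible, and so are all diagrams that are bounded below. In particular, for persistence modules indexed by $[0,\infty)$ and extended by zero, the isometry theorem holds with no hypothesis at all. These modules are classified up to distance zero by a cardinal-valued persistence diagram (Corollary~\ref{cor:diagram}).

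In Section~\ref{sec:necessity} we show that admissibility is the right condition: $F$ is admissible if and only if the isometry theorem holds for all pairs of diagrams at finite bottleneck distance from $F$ (Theorem~\ref{thm:necessity}).

One might hope to do better with some other barcode. In Section~\ref{sec:nonexistence} we show that this is impossible. No map from diagrams to barcodes, with multiplicities of any cardinality, is an isometric, bi-Lipschitz, coarse or uniform embedding. This is already so for the degree-zero persistent homology of piecewise linear functions $\R\to\R$ (Theorem~\ref{thm:nonexistence}). Thus the isometry theorem asked for in~\cite{bs} holds for all diagrams in the form \eqref{eq:main}, and cannot hold for all diagrams in the form $d_B=d$.

\subsection{Comparison with other recent work}

Recent treatments of the isometry theorem~\cite{moy} and of metric spaces of persistence modules~\cite{bgs} work in the q-tame setting. Bubenik and Vergili~\cite{bv} compare many larger classes of modules under the interleaving distance. Our Corollary~\ref{cor:sums} contains the isometry theorems of both~\cite{csgo} and~\cite{bjerkevik}.

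Several of our tools are borrowed. Proposition~\ref{prop:sums} is Bjerkevik's theorem. We include a proof, which follows his method of combining a rank argument with Hall's theorem, because we need the counting criterion behind it several more times. Passing to a limit of discretizations comes from~\cite{ccggo}. The multiplicities of bars with finite birth in Definition~\ref{def:discrete} are graded analogues of the Ulm invariants of abelian groups~\cite{kaplansky}, and Lemma~\ref{lem:decomposition} extends Webb's theorem. One of the examples in Section~\ref{sec:necessity} is a variant of Webb's example. Section~\ref{sec:nonexistence} is in the spirit of Kalton's theorem that $\ell_\infty/c_0$ has no coarse or uniform embedding into $\ell_\infty$~\cite{kalton}, although we use a different combinatorial obstruction.

\section{Background}
\label{sec:background}

In Sections~\ref{sec:diagrams} and~\ref{sec:bars} we fix notation for diagrams and barcodes. In Section~\ref{sec:classical} we state three classical theorems that we will use.

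\subsection{Diagrams and interleavings}
\label{sec:diagrams}

Let $\Vect$ be the category of all vector spaces over a fixed field $\F$. A \emph{diagram} is a functor $F:(\R,\leq)\to\Vect$. We write $F(\infty)$ for its colimit, and set
\[
 I_s(t)=\im\bigl(F(s)\to F(t)\bigr),\qquad K(t,u)=\ker\bigl(F(t)\to F(u)\bigr).
\]
In the first expression we allow $t=\infty$. We add a superscript when $F$ needs to be specified.

Let $\eps\geq0$ and $T_\eps(t)=t+\eps$. An \emph{$\eps$-interleaving} of $F$ and $G$ is a pair of natural transformations $\varphi:F\To GT_\eps$ and $\psi:G\To FT_\eps$ with $\psi_{t+\eps}\varphi_t=F(t\leq t+2\eps)$ and $\varphi_{t+\eps}\psi_t=G(t\leq t+2\eps)$ for all $t$. The \emph{interleaving distance} $d(F,G)$ is the infimum of the $\eps$ for which one exists. It is an extended pseudometric, and an $\eps$-interleaving exists for each $\eps>d(F,G)$~\cite[Section 3]{bs}. Any direct sum of $\eps$-interleavings is an $\eps$-interleaving.

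For $c\in\R$, the \emph{truncation} $\tau_cF\subseteq F$ equals $F(t)$ for $t\geq c$ and $0$ for $t<c$. Define
\[
 \dloc(F,G)=\sup_{c\in\R}d(\tau_cF,\tau_cG).
\]
This is an extended pseudometric. Interleavings restrict to truncations, so $\dloc\leq d$.

For $\delta>0$, the \emph{discretization} of $F$ is $F^\delta(t)=F(\delta\lfloor t/\delta\rfloor)$. The structure maps of $F$ give a $\delta$-interleaving of $F$ and $F^\delta$.

\subsection{Barcodes}
\label{sec:bars}

A \emph{bar} is a pair $p=(a_p,b_p)$ with $-\infty\leq a_p<b_p\leq\infty$. We call $a_p$ its \emph{birth}, $b_p$ its \emph{death} and $b_p-a_p$ its \emph{length}. Let $\HH$ be the set of bars. There are four \emph{kinds} of bars, according to which endpoints are infinite. If $p$ and $q$ are of the same kind, let $\norm{p-q}$ be the largest absolute difference of corresponding finite endpoints, or $0$ if there are none. Otherwise let $\norm{p-q}=\infty$. For $U\subseteq\HH$, let $U^\eps$ be the set of bars at distance at most $\eps$ from some point of $U$.

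A \emph{barcode} $B$ is a family of bars indexed by a set of any cardinality. We regard repeated bars as distinct elements of $B$, and write $\abs{B\cap U}$ for the cardinal number of bars of $B$ that lie in $U$. An \emph{$\eps$-matching} of $B$ and $B'$ is a bijection between subfamilies such that matched bars are at distance at most $\eps$ and unmatched bars have length at most $2\eps$. The \emph{bottleneck distance} $d_B(B,B')$ is the infimum of the $\eps$ for which one exists. Composing matchings shows that it is an extended pseudometric.

Let $\chi_p$ be the diagram that equals $\F$ on $[a_p,b_p)\cap\R$, with identity maps there, and vanishes elsewhere. Put $\chi(B)=\bigoplus_{p\in B}\chi_p$. Changing whether intervals contain their endpoints, or adding one-point intervals, affects neither $d$ nor $d_B$, so we lose nothing by using half-open intervals. If $\norm{p-q}\leq\eps$, then the maps that are the identity wherever possible form an $\eps$-interleaving of $\chi_p$ and $\chi_q$. If $p$ has length at most $2\eps$, then $\chi_p$ is $\eps$-interleaved with $0$. Hence
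\begin{equation}\label{eq:easy}
 d(\chi(B),\chi(B'))\leq d_B(B,B').
\end{equation}

Let $\tau_cB$ be obtained from $B$ by discarding the bars with death at most $c$ and replacing each remaining bar $(a,b)$ by $(\max(a,c),b)$. Then $\tau_c\chi(B)=\chi(\tau_cB)$.

\subsection{Infinite combinatorics}
\label{sec:classical}

The first of the following theorems is used in Section~\ref{sec:matchings}, and the other two in Section~\ref{sec:nonexistence}. All three are theorems of ZFC.

\begin{theorem}[M. Hall~\cite{hall}]\label{thm:hall}
A family of finite sets has a system of distinct representatives if, for each finite $n$, any $n$ of its members together contain at least $n$ elements.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Hajnal~{\cite[Theorem 7.4]{eh}}; see also~\cite{lh}]\label{thm:eh}
For each positive integer $m$ there is a graph with $\aleph_1$ vertices that has uncountable chromatic number and no odd cycle of length less than $m$.
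\end{theorem}

\begin{theorem}[Parovi\v{c}enko~\cite{parovicenko}]\label{thm:parovicenko}
Every nonempty compact Hausdorff space of weight at most $\aleph_1$ is a continuous image of $\beta\N\setminus\N$.
\end{theorem}

\section{Matchings of infinite barcodes}
\label{sec:matchings}

In this section we show that the bottleneck distance between arbitrary barcodes is controlled by countably many inequalities of cardinals, and that it is complete. We then prove the isometry theorem for direct sums of intervals.

\medskip

Let $\delta=2^{-n}$ with $n\in\N$. A \emph{cell of mesh $\delta$} is a product $X\times Y$, where $X$ is $\{-\infty\}$ or $[i\delta,(i+1)\delta]$, and $Y$ is $\{\infty\}$ or $[j\delta,(j+1)\delta]$, with $i,j\in\Z$. An \emph{$\eps$-test set} is a finite union of cells all of whose points are bars of length greater than $2\eps$. Note that there are only countably many finite unions of cells.

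\begin{lemma}[Counting criterion]\label{lem:counting}
Let $B$ and $B'$ be barcodes and let $\eps\geq0$. If they have an $\eps$-matching, then
\begin{equation}\label{eq:counting}
 \abs{B\cap U}\leq\abs{B'\cap U^\eps}\quad\text{and}\quad\abs{B'\cap U}\leq\abs{B\cap U^\eps}
\end{equation}
for every set $U$ of bars of length greater than $2\eps$. Conversely, if \eqref{eq:counting} holds for every $\eps$-test set $U$, then $d_B(B,B')\leq\eps$.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, fix $\delta=2^{-n}$ and call a bar \emph{long} if its length exceeds $2\eps+2\delta$. Assign each long bar of $B$ to one cell of mesh $\delta$ that contains it. Every cell $C$ that receives a bar is an $\eps$-test set. For such a cell, let $L_C$ be the set of bars assigned to it and let $N_C=B'\cap C^\eps$. By \eqref{eq:counting},
\begin{equation}\label{eq:cells}
 \Bigl|\bigcup_{C\in\mathcal{S}}L_C\Bigr|\leq\Bigl|\bigcup_{C\in\mathcal{S}}N_C\Bigr|
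\end{equation}
for each finite set $\mathcal{S}$ of these cells. We construct an injection $\sigma$ from the long bars of $B$ to $B'$ with $\sigma(L_C)\subseteq N_C$.

Partition $\bigcup_CN_C$ into classes, putting two bars in the same class if they belong to the same sets $N_C$. Each $N_C$ meets only finitely many of the others. So each $N_C$ is a finite union of classes, and each class lies in finitely many $N_C$. If $N_C$ is infinite, choose a class in $N_C$ of cardinality $\abs{N_C}\geq\abs{L_C}$. A class is chosen only finitely many times, and we split it into that many parts, each of the same cardinality as the whole. We inject each of these sets $L_C$ into its own part. For the cells with $N_C$ finite, Theorem~\ref{thm:hall} and \eqref{eq:cells} give an injection defined on all of their bars. Its image meets only finite classes, so the two injections combine to give $\sigma$.

The map $\sigma$ moves each bar by at most $\eps+\delta$. By symmetry there is a similar injection $\sigma'$ from the long bars of $B'$ to $B$. Consider the directed graph on $B\sqcup B'$ whose edges are given by $\sigma$ and $\sigma'$. Its components are even directed cycles and directed paths, possibly infinite, and the last vertex of a path is never long. Select alternate edges in each component, starting from the first vertex if there is one. The selected edges cover all long bars, so they form an $(\eps+\delta)$-matching. Now let $n\to\infty$.
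\end{proof}

Bars of different kinds are infinitely far apart, so it suffices to check \eqref{eq:counting} for test sets consisting of bars of one kind.

\begin{proposition}\label{prop:complete}
Every Cauchy sequence of barcodes converges in the bottleneck distance.
\end{proposition}

\begin{proof}
Passing to a subsequence $B_1,B_2,\ldots$, we may choose a $2^{-n}$-matching of $B_n$ and $B_{n+1}$ for each $n$. Let $r_n=\sum_{j\geq n}2^{-j}$. The matchings partition $\bigsqcup_nB_n$ into maximal chains of successively matched bars. Each infinite chain converges to a pair $(a,b)$ with $a\leq b$. Let $B$ be the family of those limits for which $a<b$.

Match each bar of $B_n$ with the limit of its chain, if that limit exists and belongs to $B$. Matched bars are within $r_n$ of each other. The chain of an unmatched bar of $B_n$ either converges to a pair $(a,a)$, or ends in some $B_m$, $m\geq n$, at a bar of length at most $2\cdot2^{-m}$. The chain of an unmatched bar of $B$ begins in some $B_{m+1}$, $m\geq n$, at a bar of length at most $2\cdot2^{-m}$. In each case the unmatched bar has length at most $2r_n$. Thus $d_B(B_n,B)\leq r_n$.
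\end{proof}

\begin{proposition}[Bjerkevik~\cite{bjerkevik}]\label{prop:sums}
For all barcodes $B$ and $B'$,
\[
 d(\chi(B),\chi(B'))=d_B(B,B').
\]
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)$ be an $\eps$-interleaving of $\chi(B)$ and $\chi(B')$. Let $A\subseteq B$ consist of bars of one kind and of length greater than $2\eps$, and let $N=B'\cap A^\eps$. By \eqref{eq:easy}, Lemma~\ref{lem:counting} and symmetry, it suffices to show that $\abs{A}\leq\abs{N}$.

For $p\in B$ and $q\in B'$, the component $\chi_p\To\chi_qT_\eps$ of $\varphi$ is multiplication by a single scalar $\varphi_{qp}$ wherever its source and target are both nonzero. We take $\varphi_{qp}=0$ if the component is zero. By naturality, $\varphi_{qp}\neq0$ implies $a_q\leq a_p+\eps$ and $b_q\leq b_p+\eps$. Define $\psi_{pq}$ in the same way. Let $w(p)$ be the sum of the finite endpoints of $p$. We claim that for $p,p'\in A$ with $w(p)\leq w(p')$,
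\begin{equation}\label{eq:triangular}
 \sum_{q\in N}\psi_{p'q}\varphi_{qp}=\begin{cases}1&\text{if }p=p',\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $Q$ be the set of $q\in B'$ with $\psi_{p'q}\varphi_{qp}\neq0$. Each $q\in Q$ satisfies
\begin{equation}\label{eq:sandwich}
 a_{p'}-\eps\leq a_q\leq a_p+\eps,\qquad b_{p'}-\eps\leq b_q\leq b_p+\eps,
\end{equation}
so it is of the same kind as $p$ and $p'$. If $\norm{p-q}>\eps$, then one endpoint of $q$ is below that of $p$ by more than $\eps$, and so $w(q)<w(p)$. Likewise $\norm{p'-q}>\eps$ implies $w(p')<w(q)$. These cannot both hold, and hence $Q\subseteq N$.

Next, $a_p+2\eps<b_{p'}$. For finite bars this follows from $a_p+\eps<w(p)/2\leq w(p')/2<b_{p'}-\eps$, and for the other kinds it is trivial. Choose a real $t\in[a_p,b_p)$ with $t+2\eps<b_{p'}$. By \eqref{eq:sandwich}, $t+\eps\in[a_q,b_q)$ for all $q\in Q$. In particular $Q$ is finite, since $\varphi_t$ takes values in a direct sum. If $Q=\emptyset$ and $p\neq p'$, then \eqref{eq:triangular} is trivial. Otherwise $t+2\eps\in[a_{p'},b_{p'})$, and \eqref{eq:triangular} is the $(p',p)$ entry of the identity $\psi_{t+\eps}\varphi_t=\chi(B)(t\leq t+2\eps)$. This proves the claim.

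Suppose that $A$ is finite. We may assume that $N$ is finite too. When $A$ is ordered by $w$, the product of the $A\times N$ matrix $(\psi_{pq})$ and the $N\times A$ matrix $(\varphi_{qp})$ is triangular with unit diagonal. Therefore $\abs{A}\leq\abs{N}$.

Suppose that $A$ is infinite. Then $N$ is infinite, by the finite case. By \eqref{eq:triangular}, each $p\in A$ has $\psi_{pq}\neq0$ for some $q\in N$. For fixed $q$ there are only countably many such $p$. Indeed, a nonzero component $\chi_q\To\chi_pT_\eps$ is nonzero at some rational $t$, and only finitely many are nonzero at any one $t$. Hence $\abs{A}\leq\aleph_0\abs{N}=\abs{N}$.
\end{proof}

\section{The barcode of an arbitrary diagram}
\label{sec:barcode}

In this section we construct the barcode of a diagram as a limit of barcodes supported on grids. Our main results are two isometry theorems. The first holds for all diagrams and concerns $\dloc$. The second holds for admissible diagrams and concerns $d$.

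\subsection{Admissible diagrams}

We say that a family of subspaces indexed by $s$ \emph{stabilizes} if it is independent of $s$ for all sufficiently negative $s$.

\begin{definition}\label{def:admissible}
A diagram is \emph{admissible} if it satisfies at least one of the following conditions.
\begin{enumerate}
\item[(A1)] For each real $t$, the family $I_s(t)$ stabilizes.
\item[(A2)] For all real $t\leq u$, the family $I_s(t)\cap K(t,u)$ stabilizes, and in addition $I_s(\infty)=0$ for some $s$.
\end{enumerate}
\end{definition}

\begin{example}
Condition (A1) is the Mittag-Leffler condition. It holds if $F$ is \emph{bounded below}, meaning that $F(s)=0$ for all sufficiently negative $s$. It holds if $F$ is q-tame, since then $I_s(t)$ is finite-dimensional for $s<t$. It also holds if the structure maps of $F$ are surjective. The diagram $\bigoplus_{n\geq1}\chi_{(-n,n)}$ satisfies (A2) but not (A1).
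\end{example}

\begin{lemma}\label{lem:invariance}
If $F$ is admissible and $\dloc(F,G)<\infty$, then $G$ is admissible.
\end{lemma}

\begin{proof}
Fix $\eps>\dloc(F,G)$ and suppose that $F$ satisfies (A2). Given $t\leq u$, choose $s\leq t-\eps$ such that
\[
 I^F_s(t-\eps)\cap K^F(t-\eps,u+\eps)\subseteq I^F_r(t-\eps)\quad\text{for all }r\leq s.
\]
Let $r\leq s$, and let $(\varphi,\psi)$ be an $\eps$-interleaving of $\tau_cF$ and $\tau_cG$ with $c\leq r-\eps$. If $y\in G(s-\eps)$ vanishes in $G(u)$, then $\psi y\in F(s)$ vanishes in $F(u+\eps)$. So the image of $\psi y$ in $F(t-\eps)$ comes from some $x\in F(r)$, and then $\varphi x$ and $y$ have the same image in $G(t)$. Thus
\[
 I^G_{s-\eps}(t)\cap K^G(t,u)\subseteq I^G_{r+\eps}(t)\quad\text{for all }r\leq s,
\]
which is the first half of (A2) for $G$. If $I^F_s(\infty)=0$, then applying $\psi$ and then $\varphi$, for some $c\leq s-\eps$, shows that $I^G_{s-\eps}(\infty)=0$. For (A1), repeat the first argument with the kernels omitted.
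\end{proof}

\subsection{Barcodes on a grid}

Fix $\delta>0$ and a diagram $F$. Let $S_b=K(b-\delta,b)$ for $b\in\delta\Z$, and let $S_\infty=F(\infty)$. For $a\in\delta\Z$ with $a<b$, put
\[
 S_{a,b}=S_b\cap I_a(b-\delta),
\]
where $\infty-\delta=\infty$. These subspaces increase with $a$, their union is $S_b$, and they are functorial in $F$. They are the same for $F$ and for $F^\delta$.

\begin{definition}\label{def:discrete}
The barcode $\B_\delta(F)$ consists of the following bars, for $a\in\delta\Z$ and $b\in\delta\Z\cup\{\infty\}$ with $a<b$. The bar $(a,b)$ has multiplicity $\dim(S_{a,b}/S_{a-\delta,b})$. The bar $(-\infty,b)$ has multiplicity $\min_a\dim S_{a,b}$.
\end{definition}

The minimum exists because cardinals are well ordered. It may exceed the dimension of $\bigcap_aS_{a,b}$, and this choice is what makes Lemma~\ref{lem:truncation} true for every diagram.

\begin{lemma}\label{lem:decomposition}
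If $F$ is admissible, then $F^\delta\isom\chi(\B_\delta(F))$.
\end{lemma}

\begin{proof}
We first show that for each $b$ the family $S_{a,b}$ stabilizes, say at $S_{-\infty,b}$, and that each element of $S_{-\infty,b}$ comes from the inverse limit of $F^\delta$. Recall that in an inverse sequence satisfying the Mittag-Leffler condition the stable images map onto one another, so that their elements lift to the limit. For finite $b$, apply this to the spaces $K(t,b)$ with $t\in\delta\Z$ and $t<b$. The image of $K(s,b)$ in $K(t,b)$ is $I_s(t)\cap K(t,b)$, which stabilizes under either (A1) or (A2). For $b=\infty$, condition (A2) gives $S_{-\infty,\infty}=0$. Under (A1) we use the spaces $F(t)$ themselves, noting that $S_{a,\infty}$ is the image of $I_a(0)$ for $a\leq0$.

For each $b$, choose a basis of $S_{-\infty,b}$ and, for each $a$, a basis of a complement of $S_{a-\delta,b}$ in $S_{a,b}$. Together these form a basis of $S_b$, indexed by the bars of $\B_\delta(F)$ with death $b$. Lift the vectors of the first sort to the inverse limit, and the others to $F(a)$. The lifts define a morphism
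\[
 \theta:E=\chi(\B_\delta(F))\To F^\delta.
\]
The space $S_{a,b}(E)$ has as a basis the bars with death $b$ and birth at most $a$. So $\theta$ induces isomorphisms on all the spaces $S_{a,b}$ and $S_b$. It remains to show that $\theta_t$ is bijective for $t\in\delta\Z$.

Let $x\in E(t)$ be nonzero. Either $x$ is nonzero in $E(\infty)$, or it has a last nonzero image on the grid. In both cases it has a nonzero image in some $S_b(E)$. Therefore $\theta x\neq0$.

Let $y\in F(t)$. Its image in $F(\infty)$ lies in $S_{t,\infty}$. After subtracting an element of $\theta(E(t))$, we may therefore assume that $y$ vanishes in $F(b)$ for some $b\in\delta\Z$ with $b\geq t$. If $b>t$, then the image of $y$ in $F(b-\delta)$ lies in $S_{t,b}$. Subtracting another element of $\theta(E(t))$, we may replace $b$ by $b-\delta$. After finitely many steps we reach $y=0$.
\end{proof}

\begin{lemma}\label{lem:truncation}
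Let $F$ be any diagram and let $B=\B_\delta(F)$.
\begin{enumerate}
\item For $c\in\delta\Z$ with $c<b$, the number of bars of $B$ with death $b$ and birth at most $c$ is $\dim S_{c,b}$. For fixed $b$ and sufficiently negative $c$, this equals the multiplicity of $(-\infty,b)$.
\item For all $c\in\R$, we have $\tau_c(F^\delta)\isom\chi(\tau_cB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\kappa$ be the multiplicity of $(-\infty,b)$. Choose $c_0\leq c$ on the grid such that $\dim S_{a,b}=\kappa$ for all $a\leq c_0$. Consider the bars with death $b$ and finite birth at most $c_0$. If $\kappa$ is finite there are none, and if $\kappa$ is infinite there are at most $\aleph_0\kappa=\kappa$. So the statement holds for $c_0$. Adding the dimensions of the finitely many quotients between $c_0$ and $c$ gives it for $c$.

(2) Since we may truncate further, it suffices to treat $c\in\delta\Z$. The space $S_{a,b}(\tau_cF)$ equals $S_{a,b}(F)$ for $a\geq c$ and vanishes for $a<c$. By (1), $\B_\delta(\tau_cF)=\tau_cB$. Now $\tau_cF$ is admissible and $(\tau_cF)^\delta=\tau_c(F^\delta)$, so Lemma~\ref{lem:decomposition} applies.
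\end{proof}

\begin{lemma}\label{lem:grid-isometry}
For all diagrams $F,G$ and all $\delta,\gamma>0$,
\[
 d_B(\B_\delta(F),\B_\gamma(G))=\dloc(F^\delta,G^\gamma).
\]
\end{lemma}

\begin{proof}
Write $B=\B_\delta(F)$ and $B'=\B_\gamma(G)$. By Lemma~\ref{lem:truncation}(2) and \eqref{eq:easy},
\[
 \dloc(F^\delta,G^\gamma)=\dloc(\chi(B),\chi(B'))\leq d_B(B,B').
\]
Conversely, let $\eps>\dloc(F^\delta,G^\gamma)$. By Proposition~\ref{prop:sums}, $\tau_cB$ and $\tau_cB'$ have an $\eps$-matching for every $c$. Let $U$ be a nonempty $\eps$-test set consisting of bars of one kind. By Lemma~\ref{lem:counting} and symmetry, it is enough to prove $\abs{B\cap U}\leq\abs{B'\cap U^\eps}$.

If the births in $U$ are finite, take $c$ smaller than all the births in $U^\eps$. Then
\[
 \abs{B\cap U}=\abs{\tau_cB\cap U}\leq\abs{\tau_cB'\cap U^\eps}=\abs{B'\cap U^\eps}.
\]

Otherwise $U=\{-\infty\}\times Y$, where $Y$ is $\{\infty\}$ or a compact subset of $\R$. The set $Y'$ of all $b\in\gamma\Z\cup\{\infty\}$ with $(-\infty,b)\in U^\eps$ is finite. Take $c$ with $c+2\eps<\min Y$. The bars of $B\cap U$ truncate to bars of length greater than $2\eps$. So they are matched injectively with truncations of bars of $B'$ having birth at most $c+\eps$ and death in $Y'$. By Lemma~\ref{lem:truncation}(1), for sufficiently negative $c$ the number of such bars is exactly $\abs{B'\cap U^\eps}$.
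\end{proof}

\subsection{Isometry theorems}

By Lemma~\ref{lem:grid-isometry}, we have $d_B(\B_\delta(F),\B_\gamma(F))\leq\delta+\gamma$. Proposition~\ref{prop:complete} therefore allows the following definition.

\begin{definition}
The \emph{barcode} $\B(F)$ of a diagram $F$ is a limit of $\B_\delta(F)$ as $\delta\to0$. It is unique up to bottleneck distance zero, and $d_B(\B(F),\B_\delta(F))\leq\delta$ for all $\delta>0$.
\end{definition}

\begin{theorem}[Isometry theorem for arbitrary diagrams]\label{thm:local}
For all diagrams $F$ and $G$,
\[
 d_B(\B(F),\B(G))=\dloc(F,G)\leq d(F,G).
\]
\end{theorem}

\begin{proof}
Let $\delta=\gamma$ tend to $0$ in Lemma~\ref{lem:grid-isometry}, using $\dloc(F,F^\delta)\leq\delta$ and $\dloc(G,G^\delta)\leq\delta$.
\end{proof}

\begin{theorem}[Isometry theorem for admissible diagrams]\label{thm:isometry}
Let $F$ be admissible. Then $d(F,\chi(\B(F)))=0$, and for every diagram $G$,
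\[
 d_B(\B(F),\B(G))=d(F,G).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:decomposition} and \eqref{eq:easy}, for every $\delta>0$,
\[
 d(F,\chi(\B(F)))\leq d(F,F^\delta)+d_B(\B_\delta(F),\B(F))\leq2\delta.
\]
If $\dloc(F,G)=\infty$, then both sides of the asserted equality are infinite by Theorem~\ref{thm:local}. Otherwise $G$ is admissible by Lemma~\ref{lem:invariance}. Then $d(F,G)=d(\chi(\B(F)),\chi(\B(G)))$, and we apply Proposition~\ref{prop:sums}.
\end{proof}

Distance zero cannot be replaced by isomorphism here, even for q-tame diagrams~\cite{ccs}. If $F$ is admissible and $d(F,\chi(B))=0$, then $d_B(B,\B(F))=0$ by Proposition~\ref{prop:sums}. So $\B(F)$ recovers the usual barcode of a q-tame diagram, up to distance zero.

We also obtain bottleneck stability with no tameness assumption.

\begin{corollary}[Stability]
Let $f,g:X\to\R$ be arbitrary functions on a topological space, let $H:\Top\to\Vect$ be a functor, and put $F(t)=H(f^{-1}(-\infty,t])$ and $G(t)=H(g^{-1}(-\infty,t])$. Then $d_B(\B(F),\B(G))\leq\norm{f-g}_\infty$.
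\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:local} with the inequality $d(F,G)\leq\norm{f-g}_\infty$ of~\cite[Theorem 5.1]{bs}.
\end{proof}

For a direct sum of intervals that is not admissible, $\B$ may add bars born at $-\infty$. For example, $\bigoplus_{n\geq1}\chi_{(-n,0)}$ acquires countably many bars $(-\infty,0)$. A small modification avoids this.

\begin{corollary}\label{cor:sums}
One can assign a barcode $\B^\flat(F)$ to every diagram $F$ so that
\[
 d_B(\B^\flat(F),\B^\flat(G))\leq d(F,G)\quad\text{and}\quad d_B(\B^\flat(\chi(B)),B)=0
\]
for all $F$, $G$ and $B$. The inequality is an equality whenever $F$ and $G$ are arbitrary direct sums of admissible diagrams.
\end{corollary}

\begin{proof}
Let $B_\fin$ denote the bars of $B$ with finite birth. Let $DF\subseteq F$ be the subdiagram of elements that come from the inverse limit of $F$. Put $\B^\flat(F)=\B(F)_\fin\sqcup\B(DF)$. Matchings preserve kinds, and interleavings of $F$ and $G$ restrict to $DF$ and $DG$. So the inequality follows from Theorem~\ref{thm:local}.

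Let $F=\chi(B)$. Then $DF=\chi(B\setminus B_\fin)$ is admissible, so its barcode is at distance zero from $B\setminus B_\fin$. Also $\B_\delta(F)_\fin$ is obtained from $B_\fin$ by rounding finite endpoints up to the grid and discarding the bars that collapse. Letting $\delta\to0$ gives $d_B(\B^\flat(F),B)=0$.

Finally, let $F=\bigoplus_iF_i$ with each $F_i$ admissible, and let $B=\bigsqcup_i\B(F_i)$. Summing interleavings gives $d(F,\chi(B))=0$, and hence $d_B(\B^\flat(F),B)=0$. Do the same for $G$ and apply Proposition~\ref{prop:sums}.
\end{proof}

\subsection{Persistence diagrams}

Here we remove the ambiguity in the choice of $\B(F)$. For a barcode $B$ and $p\in\HH$, define the cardinal
\[
 \mu_B(p)=\min_{r>0}\abs{B\cap\{p\}^r}.
\]

\begin{proposition}\label{prop:zero}
We have $d_B(B,B')=0$ if and only if $\mu_B=\mu_{B'}$.
\end{proposition}

\begin{proof}
If $d_B(B,B')=0$, then Lemma~\ref{lem:counting} gives $\abs{B\cap\{p\}^r}\leq\abs{B'\cap\{p\}^{2r}}$ for all small $r>0$. So $\mu_B\leq\mu_{B'}$, and equality follows by symmetry.

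Conversely, suppose that $\mu_B=\mu_{B'}=\mu$. Let $\eps>0$ and let $U$ be an $\eps$-test set. If $B\cap U$ is finite, place disjoint balls of radius at most $\eps$ around its distinct points $p_1,\ldots,p_k$. This gives $\abs{B\cap U}\leq\sum_i\mu(p_i)\leq\abs{B'\cap U^\eps}$. If $B\cap U$ is infinite, cover the compact set $U$ by finitely many balls $\{p\}^r$ with $p\in U$ and $\abs{B\cap\{p\}^r}=\mu(p)$. For one of them, $\abs{B\cap U}\leq\mu(p)\leq\abs{B'\cap U^\eps}$. By symmetry and Lemma~\ref{lem:counting}, $d_B(B,B')\leq\eps$.
\end{proof}

Thus the \emph{persistence diagram} $\Dgm(F)=\mu_{\B(F)}$ depends only on $F$. From Theorems~\ref{thm:local} and~\ref{thm:isometry} we have the following.

\begin{corollary}[Classification up to distance zero]\label{cor:diagram}
For all diagrams, $\Dgm(F)=\Dgm(G)$ if and only if $\dloc(F,G)=0$. If $F$ is admissible, this holds if and only if $d(F,G)=0$. \hfill\qedsymbol
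\end{corollary}

\section{Necessity of admissibility}
\label{sec:necessity}

Diagrams fall into classes whose members have barcodes at finite distance from one another. In this section we show that the classes on which $d_B=d$ are exactly those that consist of admissible diagrams.

\begin{theorem}\label{thm:necessity}
A diagram $F$ is admissible if and only if $d_B(\B(E),\B(G))=d(E,G)$ for all diagrams $E$ and $G$ whose barcodes are at finite distance from $\B(F)$. If $F$ is not admissible, then for each $R>0$ there is such a pair with $d_B(\B(E),\B(G))=0$ and $d(E,G)\geq R$.
\end{theorem}

The proof uses the following diagrams, which will also be needed in Section~\ref{sec:nonexistence}.

\begin{definition}
Let $a_1>a_2>\cdots$ and $b_1<b_2<\cdots$ be real sequences tending to $-\infty$ and $\infty$ respectively, with $a_1<b_1$. Their \emph{comb} is the diagram
\[
 P(t)=\spn\{e_n\mid a_n\leq t\}\,/\,\spn\{e_n-e_{n+1}\mid b_n\leq t\},
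\]
where the $e_n$ are independent symbols and the structure maps send $e_n$ to $e_n$.
\end{definition}

A comb has one class that never dies, and as time goes on this class appears to have been born earlier and earlier.

\begin{lemma}\label{lem:comb}
Let $P$ be a comb.
\begin{enumerate}
\item $P(\infty)$ is one-dimensional and spanned by $e_1$, and $I_s(\infty)=P(\infty)$ for all $s$. For real $t$, we have $\bigcap_sI_s(t)=0$.
\item If $n\geq2$ and $b_{n-1}\leq t<b_n$, then $e_1\in I_s(t)$ if and only if $s\geq a_n$.
\item $P\isom\chi_{(a_1,b_1)}\oplus P'$, where $P'$ is the comb obtained by omitting $a_1$ and $b_1$.
\item For all $c\in\R$, we have $\tau_cP\isom\tau_c\bigl(\chi_{(-\infty,\infty)}\oplus\bigoplus_n\chi_{(a_n,b_n)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distinct classes of the $e_n$ with $a_n\leq t$ form a basis of $P(t)$, and $I_s(t)$ is spanned by the classes of those with $a_n\leq s$. There are no identifications for $t<b_1$. For $b_{n-1}\leq t<b_n$ the only identifications are $e_1=\cdots=e_n$. This gives (1) and (2).

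Let $z_n=e_n-e_{n+1}$, an element that appears at $a_n$ and is killed at $b_n$. For (3), replace the generator $e_1$ by $z_1$. For (4), choose $m$ with $a_m\leq c$. For $t\geq c$, the space $\spn\{e_n\mid a_n\leq t\}$ has the basis consisting of $e_m$ and the $z_n$ with $a_n\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
If $F$ is admissible, the equality follows from Theorem~\ref{thm:local}, Lemma~\ref{lem:invariance} and Theorem~\ref{thm:isometry}.

Suppose that $F$ is not admissible. Let $\delta=2R$, $B=\B_\delta(F)$ and $E=\chi(B)$. By Lemma~\ref{lem:truncation}(2), $\dloc(F,E)\leq\delta$. So $E$ is not admissible, by Lemma~\ref{lem:invariance}. We will construct a diagram $G$ with
\begin{equation}\label{eq:twin}
 G\isom G^\delta,\qquad\tau_cG\isom\tau_cE\text{ for all }c,\qquad G\not\isom E.
\end{equation}
This is enough. Indeed, $\dloc(E,G)=0$, so the barcodes of $E$ and $G$ are at distance zero from each other and at finite distance from $\B(F)$. Both diagrams are constant on each interval $[t,t+\delta)$ with $t\in\delta\Z$. An $\eps$-interleaving with $2\eps<\delta$ would therefore give mutually inverse natural isomorphisms on the grid, and hence $G\isom E$. So $d(E,G)\geq R$.

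\smallskip
\emph{Case 1: for some $b\in\delta\Z\cup\{\infty\}$, the barcode $B$ contains bars $(a_n,b)$ with finite births strictly decreasing to $-\infty$.} By Lemma~\ref{lem:truncation}(1), the multiplicity $\kappa$ of $(-\infty,b)$ is infinite.

If $\kappa=\aleph_0$, let $G$ be obtained from $E$ by deleting all the summands $\chi_{(-\infty,b)}$. The truncations are unchanged, since for $c<b$ the bars $(a_n,b)$ already contribute infinitely many copies of $(c,b)$. But $\bigcap_aS_{a,b}$ is zero for $G$ and nonzero for $E$. So \eqref{eq:twin} holds.

If $\kappa>\aleph_0$, choose a subspace $W\subseteq\F^\N$ of dimension $\aleph_1$ containing the space $W_0$ of finitely supported sequences. This is possible because $\F^\N$ has uncountable dimension. Let
\[
 M(t)=\{w\in W\mid w_n=0\text{ whenever }a_n>t\}\quad\text{for }t<b,
\]
with inclusions as structure maps, and let $M(t)=0$ for $t\geq b$. Obtain $G$ from $E$ by replacing $\bigoplus_n\chi_{(a_n,b)}$ with $M$. For $c<b$, the diagram $\tau_cM$ is the sum of the finitely many $\chi_{(a_n,b)}$ with $a_n>c$ and of $\aleph_1$ copies of $\chi_{(c,b)}$. The remaining summands contribute at least $\kappa\geq\aleph_1$ copies of $\chi_{(c,b)}$, so the truncations are again unchanged.

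To distinguish $G$ from $E$, consider for a subspace $V\subseteq S_b$ the quotient
\[
 \overline{V}=\Bigl(\bigcap_a(V+S_{a,b})\Bigr)\Big/\bigcap_aS_{a,b}.
\]
In $E$, if $V$ has countable dimension then so does $\overline V$. Indeed, $V$ lies in the span of countably many bars, and the numerator lies in the span of these and of the bars $(-\infty,b)$. In $G$, we have $W\subseteq W_0+S_{a,b}$ for all $a$, while $W\cap\bigcap_aS_{a,b}=0$. So $\overline{W_0}$ has uncountable dimension, and $G\not\isom E$.

\smallskip
\emph{Case 2: for each $b$, the finite births of the bars of $B$ with death $b$ are bounded below.} In $E$, the space $I_s(t)\cap K(t,u)$ is spanned by the bars with birth at most $s$ and death in $(t,u]$. Only finitely many deaths are involved, so this family stabilizes. Since (A2) fails, $I_s(\infty)\neq0$ for all $s$, and therefore $B$ contains a bar $(-\infty,\infty)$.

Since (A1) fails, there are a real $t$ and bars $(a_n,b_n)$ of $B$ with finite births $a_n\to-\infty$ and with $b_n>t$. Each death occurs only finitely often in this sequence. After passing to a subsequence, the $a_n$ strictly decrease, and the $b_n$ are finite and strictly increase to $\infty$. Let $P$ be their comb. Obtain $G$ from $E$ by replacing $\chi_{(-\infty,\infty)}\oplus\bigoplus_n\chi_{(a_n,b_n)}$ with $P$. By Lemma~\ref{lem:comb}(4), the truncations are unchanged. The map
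\[
 \bigcap_sI_s(0)\longrightarrow\bigcap_sI_s(\infty)
\]
is surjective for $E$, since its target is spanned by the bars $(-\infty,\infty)$. By Lemma~\ref{lem:comb}(1), it is not surjective for $G$. So \eqref{eq:twin} holds.
\end{proof}

\section{Nonexistence of a general isometry theorem}
\label{sec:nonexistence}

Theorem~\ref{thm:necessity} concerns our particular barcode. In this section we show that every other choice fails as well. We impose no naturality or additivity on the choice, and no bound on the multiplicities.

\medskip

Let $\mathcal{P}$ be the set of diagrams $t\mapsto H_0(f^{-1}(-\infty,t];\F)$, where $f:\R\to\R$ is continuous and is linear between consecutive integers. All the vector spaces in these diagrams have countable dimension.

\begin{theorem}[Nonexistence theorem]\label{thm:nonexistence}
Let $\Phi$ be any map from $\mathcal{P}$ to barcodes. Suppose that $r>0$ and $\eps\geq0$ are real numbers such that
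\[
 d(F,G)\leq r\quad\text{implies}\quad d_B(\Phi F,\Phi G)\leq\eps.
\]
Then for every $R>0$ there are $F,G\in\mathcal{P}$ with $R\leq d(F,G)<\infty$ and $d_B(\Phi F,\Phi G)\leq\eps$. In particular, $\Phi$ is not an isometric, bi-Lipschitz, coarse or uniform embedding.
\end{theorem}

We first show that $\mathcal{P}$ contains an isometric copy of $\ell_\infty/c_0$.

\begin{proposition}\label{prop:linfty}
To each bounded real sequence $x$ one can assign a diagram $F_x\in\mathcal{P}$ so that
\[
 d(F_x,F_y)=\limsup_{n\to\infty}\abs{x_n-y_n}.
\]
\end{proposition}

\begin{proof}
For an integer $m>\norm{x}_\infty$, let $P_{x,m}$ be the comb of the sequences
\[
 a_n=x_n-n^2,\qquad b_n=n^2,\qquad n\geq m.
\]
Let $Q$ be the barcode with $\aleph_0$ copies of each bar whose endpoints are both rational. Put $F_x=P_{x,m}\oplus\chi(Q)$, using the least allowed $m$.

We check that $F_x$ belongs to $\mathcal{P}$, up to isomorphism. Let $f$ have slope $-1$ on $(-\infty,0]$ and take the values $a_m,b_m,a_{m+1},b_{m+1},\ldots$ at $0,1,2,3,\ldots$. Its degree-zero persistent homology has a generator for each local minimum and a relation for each local maximum, and is $P_{x,m}$. Assign to the countably many bars $(a,b)$ of $Q$ distinct indices $n$ with $a_n<a<b<b_n$. In the list of values, replace $a_n,b_n$ by $a_n,b,a,b_n$ for each of these. This adds a generator $e$ at $a$ and a relation $e=e_n$ at $b$, and $e-e_n$ spans a new summand $\chi_{(a,b)}$. The resulting function gives $F_x$.

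Adding finitely many finite bars to $Q$ gives a barcode at distance zero from $Q$, since each can be absorbed by the copies of a nearby rational bar. By Lemma~\ref{lem:comb}(3) and \eqref{eq:easy}, $F_x$ is therefore at distance zero from $P_{x,m}\oplus\chi(Q)$ for every allowed $m$. If $m$ is large and $\abs{x_n-y_n}\leq\eps$ for all $n\geq m$, then the maps $e_n\mapsto e_n$ form an $\eps$-interleaving of $P_{x,m}$ and $P_{y,m}$. Hence $d(F_x,F_y)\leq\limsup_n\abs{x_n-y_n}$.

Conversely, let $(\varphi,\psi)$ be an $\eps$-interleaving of $F_x$ and $F_y$. For $t\geq0$, let $u_t\in F_x(t)$ and $v_t\in F_y(t)$ be the classes of the first generators of the two combs. They span the one-dimensional spaces $F_x(\infty)$ and $F_y(\infty)$, between which $\varphi$ induces an isomorphism. So there is a scalar $\lambda\neq0$ such that $\varphi_t(u_t)=\lambda v_{t+\eps}$ for all large $t$. Take $t=(n-1)^2$, with $n$ so large that this holds and $t+\eps<n^2$. By Lemma~\ref{lem:comb}(2), $u_t$ comes from $F_x(x_n-n^2)$. Therefore $v_{t+\eps}$ comes from $F_y(x_n-n^2+\eps)$, and the same lemma gives $y_n\leq x_n+\eps$. By symmetry, $\abs{x_n-y_n}\leq\eps$ for all large $n$.
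\end{proof}

\begin{corollary}\label{cor:universal}
Every bounded metric space of cardinality at most $\aleph_1$ embeds isometrically in $(\mathcal{P},d)$.
\end{corollary}

\begin{proof}
Let $X$ be such a space, with diameter $\Delta$. The $1$-Lipschitz functions $X\to[0,\Delta]$ form a closed subspace $L$ of $[0,\Delta]^X$, which is compact Hausdorff of weight at most $\aleph_1$. Evaluation embeds $X$ isometrically in the space $C(L)$ of continuous real functions with the supremum norm. By Theorem~\ref{thm:parovicenko}, $C(L)$ embeds isometrically in $C(\beta\N\setminus\N)=\ell_\infty/c_0$, whose norm is $\limsup_n\abs{x_n}$. Now choose representing sequences and apply Proposition~\ref{prop:linfty}.
\end{proof}

Barcodes have no such universal property, because Lemma~\ref{lem:counting} leaves only countably many reasons for two of them to be far apart.

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
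Choose a positive integer $m$ with $rm\geq R$, and let $\Gamma$ be a graph as in Theorem~\ref{thm:eh}. Form the graph with two vertices $v^+$ and $v^-$ for each vertex $v$ of $\Gamma$, in which $v^+$ is joined to $w^-$ whenever $v$ and $w$ are adjacent in $\Gamma$. Give its vertices the metric $r\min(\rho,m)$, where $\rho$ is the path distance. A path from $v^+$ to $v^-$ projects to a closed walk of odd length in $\Gamma$, which contains an odd cycle. So $v^+$ and $v^-$ are at distance $rm$.

By Corollary~\ref{cor:universal}, there are diagrams $F_v^\pm\in\mathcal{P}$ realizing this metric. Put $B_v^\pm=\Phi F_v^\pm$. Then $d(F_v^+,F_v^-)=rm$, and
\begin{equation}\label{eq:adjacent}
 d_B(B_v^+,B_w^-)\leq\eps\quad\text{whenever $v$ and $w$ are adjacent in }\Gamma.
\end{equation}
We claim that $d_B(B_v^+,B_v^-)\leq\eps$ for some $v$.

Suppose not. For each $v$, choose a rational $\eta$ with $\eps<\eta<d_B(B_v^+,B_v^-)$. By Lemma~\ref{lem:counting}, there are an $\eta$-test set $U$ and a sign such that
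\[
 \abs{B_v^\pm\cap U}>\abs{B_v^\mp\cap U^\eta}.
\]
Color $v$ by $\eta$, $U$ and the sign. There are countably many colors, so two adjacent vertices $v$ and $w$ have the same color. By symmetry, we may take the sign to be $+$. By \eqref{eq:adjacent}, there are $\eta$-matchings of $B_v^+$ with $B_w^-$ and of $B_w^+$ with $B_v^-$. Hence
\[
 \abs{B_v^+\cap U}\leq\abs{B_w^-\cap U^\eta}<\abs{B_w^+\cap U}\leq\abs{B_v^-\cap U^\eta}<\abs{B_v^+\cap U},
\]
a contradiction. This proves the claim, and with it the first statement.

A coarse embedding satisfies the hypothesis for $r=1$ and some $\eps$, and sends sufficiently distant points to points at distance greater than $\eps$. So $\Phi$ is not a coarse embedding, and in particular it is neither isometric nor bi-Lipschitz. If $\Phi$ were a uniform embedding, we could choose $\eps>0$ so that $d_B(\Phi F,\Phi G)\leq\eps$ implies $d(F,G)<1$, and then choose $r$ so that the hypothesis holds. This contradicts the case $R=1$.
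\end{proof}

The same proof applies if $\Phi$ assigns a countable family of barcodes to each diagram, and families are compared by the supremum of the bottleneck distances. One simply adds the index of a barcode to the color.

\section{Future work}
\label{sec:future}

Every direct sum of admissible diagrams is at distance zero from a direct sum of intervals. We do not have an intrinsic description of all the diagrams with the latter property.

The diagrams used in Section~\ref{sec:nonexistence} each have a class that never dies. Diagrams of countable dimension with $F(\infty)=0$ are analogous to countable abelian $p$-groups, which are classified by their transfinite Ulm invariants~\cite{kaplansky}. We do not know whether the interleaving distance between such diagrams can be expressed by matchings of these invariants.

\end{document}
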